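# EXACT BREAKDOWN VALUES OF THE TRIMMED DETERMINANT CRITERION

Claude

*Autonomous unpublished manuscript*

The trimmed determinant criterion retains $r$ out of $n$ observations in $\mathbb R^d$ and divides them into $g$ clusters. We compute its breakdown points for the means and for the pooled SSP matrix at every data set in general position, with no separation assumption. Under sampling from any distribution that does not charge hyperplanes, the breakdown point of the means converges almost surely to a positive limit. For normal mixtures we determine the separation needed to withstand a given fraction of outliers, up to a dimension-free factor, and with the sharp constant as $d\to\infty$. It is exponential in $d$.

**1. Introduction.** A clustering method with a fixed number of groups may give one of its clusters to the outliers and squeeze the regular observations into the others. Trimming protects the estimated means only as long as this exchange does not pay. Their *breakdown point* therefore depends on the data, as García-Escudero and Gordaliza (1999) observed for trimmed $k$-means.

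Gallegos and Ritter (2005), cited below as GR, introduced the *trimmed determinant criterion* (TDC) and showed that two replacements may suffice to spoil a mean. They then defined a class $\mathcal K_{g,u}$ of well-separated data sets with clusters of size at least $u$. Their Theorem 4.2(a) says that, for $r>(g-1)gd$ and $u>n-r$, the breakdown value restricted to this class is at least

$$\tfrac1n\min\{n-r+1,\;r-(g-1)gd,\;r+u-n\}.\tag{1}$$

They obtain equality when the first term is the minimum. For clusters of fixed spread, their separation property requires gaps that grow with $n$.

Gallegos and Ritter (2009) and Ruwet, García-Escudero, Gordaliza and Mayo-Iscar (2013) carried the restricted approach over to constrained heteroscedastic criteria, again under separation conditions. Another approach compares the optimal fit with fits that use fewer clusters; see Hennig (2004) and Coretto and Hennig (2017). The work closest to ours is Brécheteau, Fischer and Levrard (2021). They bound the addition breakdown point of trimmed Bregman clustering from below by comparing optimal costs at different numbers of centers and trimming levels, and they show that the bound is attained in a two-point example. We adopt the idea of such a comparison.

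In Section 2 we find a comparison that is *necessary and sufficient*. It gives the breakdown point of the TDC at every data set and for all values of the parameters. In Section 3 we deduce the exact value on $\mathcal K_{g,u}$. Section 4 shows that the breakdown point has a positive almost sure limit, even for distributions without cluster structure.

Section 5 treats the model for which the TDC was designed, a normal mixture with common covariance matrix. Let $\alpha<1/2$ be the trimming level, $\pi_*$ the least mixing parameter and $\Delta$ the least Mahalanobis distance between two means. Uniformly in these quantities, the limit is

$$\min\big\{\alpha,\;(\pi_*-\alpha)_+,\;(1-\alpha)\big(1-(1+\Delta^2)^{-1/d}\big)\big\}+O(d^{-1/2}).\tag{2}$$

Finer results locate the critical separation. Concentrated outliers are known to be troublesome for affine equivariant methods in high dimensions [Rocke and Woodruff (1996)], and the last term in (2) measures this effect for the TDC.

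1.1. *General notation and preliminaries.* Throughout, $g\ge2$, $n\ge r\ge gd+1$ and $t=n-r$. A *data set* $X$ consists of $n$ points of $\mathbb R^d$ in general position. The *SSP matrix* of a finite set $E$ with mean $m_E$ is $W_E=\sum_{x\in E}(x-m_E)(x-m_E)^T$. A *configuration* $\mathcal R$ is a family of disjoint sets, its clusters. Its pooled SSP matrix $W_{\mathcal R}$ is the sum of their SSP matrices, and its *cost* is $\det W_{\mathcal R}$. We write $D_k(S,s)$ for the least cost of $s$ points of $S$ in at most $k$ clusters.

The TDC selects a configuration of cost $D_g(X,r)$. As in GR, ties are resolved by minimizing the trace of the between-groups SSP matrix.

An *$m$-modification* of $X$ is a data set obtained by replacing $m$ of its points. The individual breakdown point $\beta_{\rm mean}(X)$ is the least $m/n$ for which the estimated means are unbounded over all $m$-modifications [Donoho and Huber (1983)]. Similarly, $\beta_{\rm SSP}(X)$ is the least $m/n$ for which the eigenvalues of the optimal SSP matrix fail to stay bounded away from $0$ and $\infty$.

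We use the following standard facts. If $0\le A\le B$ and $B>0$, then $\det A\le\det B$, with equality only for $A=B$. For $A>0$, we have $\det(A+yy^T)=(1+y^TA^{-1}y)\det A$. For disjoint sets of sizes $a$ and $b$, Steiner's identity reads

$$W_{E\cup F}=W_E+W_F+\frac{ab}{a+b}(m_E-m_F)(m_E-m_F)^T.\tag{3}$$

It also holds for measures of masses $a$ and $b$.

Finally, $h=h(X)$ is the largest number of points of $X$ on $g$ parallel hyperplanes. General position implies $h\le gd<r$. A pooled SSP matrix is singular exactly when the clusters lie in parallel hyperplanes. Hence $D_g(X,s)>0$ if and only if $s>h$.

**2. The individual breakdown values.** Let $m^*(X)$ be the least $m$, $1\le m\le\min\{t,r-1\}$, for which some $S\subseteq X$ of size $n-m$ satisfies

$$D_{g-1}(S,r-m)<D_g(S,r).\tag{4}$$

Put $m^*(X)=\infty$ if there is none. We have $m^*(X)\ge2$, since a one-point cluster can be added at no cost. If $r-g+1\le t$, then $m^*(X)\le r-g+1$, since the left side of (4) vanishes for this $m$.

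THEOREM 2.1 (Individual breakdown point for the means). *For every data set $X$,*

$$n\,\beta_{\rm mean}(X)=\begin{cases}\min\{t+1,\;m^*(X),\;r-h(X)\},&d\ge2,\\ \min\{t+1,\;m^*(X)\},&d=1.\end{cases}$$

PROOF. Suppose that $m$ replacements can be put within distance $1$ of an arbitrarily remote point so that every optimal configuration retains one of them. They have weight at least $1/r$ in the cluster concerned, so its mean is unbounded. This situation arises in three ways. In each case, general position is achieved by an arbitrarily small shift of the replacements.

(i) If $m=t+1$, every configuration of $r$ points retains a replacement.

(ii) If $m=m^*(X)$, take $S$ as in (4) and replace $X\setminus S$ by points in a small remote ball. Add these as the $g$th cluster to a configuration attaining $D_{g-1}(S,r-m)$. If the ball is small enough, the cost stays below $D_g(S,r)$. Hence no configuration within $S$ is optimal.

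(iii) If $d\ge2$ and $m=r-h\le t$, choose $S$ of size $n-m$ containing $h$ points on $g$ parallel hyperplanes. Put the replacements close to a remote point of one of these hyperplanes. Together with the $h$ points they form a configuration of arbitrarily small cost, whereas $D_g(S,r)>0$.

Now let $m$ be smaller than the asserted minimum, so that $m\le t$ and $m\le r-g$. Let $S$ be the set of original points of an $m$-modification and let $\mathcal R$ be the selected configuration. Let $W_0$ be the pooled SSP matrix obtained after deleting the replacements from $\mathcal R$. "Bounded" will mean bounded in terms of $X$ alone.

($\alpha$) *The clusters of $\mathcal R$ have bounded diameters.* We have $\det W_{\mathcal R}\le D_g(S,r)\le\det W_X$. If $d\ge2$, then $\mathcal R$ retains at least $r-m>h$ original points. Thus $W_0$ is one of finitely many positive definite matrices, and the eigenvalues of $W_{\mathcal R}\ge W_0$ are bounded below. In all dimensions, therefore, $W_{\mathcal R}$ is bounded. It remains to note that $\frac12(x-y)(x-y)^T\le W_{\mathcal R}$ for $x,y$ in the same cluster.

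($\beta$) *A cluster without original points has at most one element.* Otherwise $W_0\ne W_{\mathcal R}$, and the retained original points occupy at most $g-1$ clusters. Since $W_{\mathcal R}>0$ and (4) fails,

$$\det W_{\mathcal R}>\det W_0\ge D_{g-1}(S,r-m)\ge D_g(S,r).$$

This contradicts optimality.

($\gamma$) *The means are bounded.* If $\mathcal R$ retains $p$ replacements, it discards $t-m+p\ge p$ original points. We may thus exchange all replacements that form one-point clusters for discarded original points. The result is again optimal, and by ($\alpha$) and ($\beta$) all its points are bounded. By the rule for ties, the between-groups SSP matrix of $\mathcal R$ is bounded too. At least one cluster of $\mathcal R$ contains an original point and so has a bounded mean. Hence all means are bounded. $\square$

The theorem yields a test that needs only optimal costs of the uncontaminated data.

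COROLLARY 2.1. *Let $1\le m\le t$ and $m<r-h$.*

(a) *If $D_{g-1}(X,r-m)\ge D_g(X,r+m)$, the means withstand $m$ replacements.*

(b) *If $D_{g-1}(X,r-m)<D_g(X,r)$, they do not.*

PROOF. If $\#S=n-m'$ with $m'\le m$, then $D_{g-1}(S,r-m')\ge D_{g-1}(X,r-m)$ and $D_g(S,r)\le D_g(X,r+m)$. This proves (a). For (b), let $S$ contain a configuration attaining $D_{g-1}(X,r-m)$. $\square$

The next theorem removes the hypothesis $2r\ge n+g(d+1)$ from Theorem 4.3 of GR.

THEOREM 2.2 (Individual breakdown point for the SSP matrix). *For every data set $X$, we have $n\beta_{\rm SSP}(X)=\min\{t+g,\;r-h(X)\}$.*

PROOF. With fewer than $r-h$ replacements, the eigenvalues are bounded below as in ($\alpha$). With fewer than $t+g$, one cluster of $r-g+1$ original points and $g-1$ one-point clusters together cost at most $\det W_X$. This gives the lower bound.

With $r-h$ replacements close to one of the $h$ points in (iii), the optimal cost becomes arbitrarily small. Finally, take $t+g$ replacements far from $X$ and from each other. At least $g$ are retained and, since $r>g$, one shares its cluster with another point. The largest eigenvalue is then arbitrarily large. $\square$

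**3. The restricted breakdown value.** We recall the class of GR. For a partition $\{P_1,\dots,P_g\}$ of $X$, consider its subconfigurations with at most $r$ points and some cluster of size at least $d+1$. Let $\mathcal W$ be the set of their pooled SSP matrices, and put

$$k_{g,u}=\Big\lceil\frac{\max\{2r-n,\;(g-1)gd+1,\;n-u+1\}}{(g-1)g}\Big\rceil .$$

Then $X\in\mathcal K_{g,u}$ if some partition with all $\#P_j\ge u$ satisfies

$$\min\,(y-y')^TW^{-1}(y-y')>2\,\frac{\max_{W\in\mathcal W}\det W}{\min_C\det W_C}.\tag{5}$$

On the left, $W\in\mathcal W$, and $y,y'$ are means of nonempty subsets of two different $P_j$. On the right, $C$ runs over the $k_{g,u}$-element subsets of the individual $P_j$. For $r>(g-1)gd$, we have $d<k_{g,u}\le\lceil n/g\rceil$, so such subsets exist.

LEMMA 3.1. *Let $2\le m\le t$, and let $\mathcal F=\{F_1,\dots,F_{g-1}\}$ consist of disjoint nonempty subsets of $1..n$ of total size $r-m$. Give $x_i$ the last coordinate, or height, $l$ if $i\in F_l$. Give the other points distinct integer heights $\ge g$. Let all remaining coordinates be algebraically independent over $\mathbb Q$. Then:*

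(a) *Any $d+1$ points that are not all of one height are affinely independent.*

(b) *If $\#S=n-m$ and $S\supseteq\bigcup\mathcal F$, then $\det W_{\mathcal F}=0<D_g(S,r)$.*

PROOF. In each cluster of a configuration, subtract one base point from the other points. Suppose that $d$ of the differences include one of nonzero height. Their determinant is an integer polynomial in the remaining coordinates. To see that it is not the zero polynomial, let that difference project to $0\in\mathbb R^{d-1}$ and the others to the unit vectors. By algebraic independence, the differences span $\mathbb R^d$, and the cost is positive. This proves (a).

A configuration of $r$ points in $g$ clusters yields at least $r-g\ge d$ differences. One of them has nonzero height, because $g$ heights carry at most $r-m+1<r$ points. The clusters of $\mathcal F$ lie in parallel hyperplanes, and (b) follows. $\square$

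THEOREM 3.1 (Restricted breakdown point for the means). *Let $r>(g-1)gd$, $r\ge gd+2$ and $1\le u\le n/g$. Put $v=\min\{u-t,\,r-(g-1)gd\}$ if $d\ge2$, and $v=u-t$ if $d=1$. Then*

$$\min_{X\in\mathcal K_{g,u}}n\,\beta_{\rm mean}(X)=\min\{t+1,\;\max\{2,v\}\}.$$

PROOF. Theorem 2.1 gives the lower bound $\min\{t+1,2\}$. For $d\ge2$, the rest of the lower bound is (1).

Let $d=1$, $m\le t$ and $m<u-t$. Any $r-m>n-u$ points meet every $P_j$. If they form $g-1$ clusters, one cluster contains points $x,y$ from different $P_j$. Since $k_{g,u}\le r$, the quotient in (5) is at least $1$. Hence the cost is at least $\frac12(x-y)^2>\max\mathcal W\ge D_g(S,r)$, and (4) fails.

For the upper bound, put $m=\max\{2,v\}$; note that $r-m\ge g-1$. We may assume $m\le t$, and we construct $X\in\mathcal K_{g,u}$ satisfying (4). Translating each $P_j$ by $jL$ in the first coordinate leaves $\mathcal W$ and the right side of (5) unchanged. Thus (5) holds for large $L$ if each $P_j$ is in general position. There are two cases.

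(i) Suppose that $r-m\le n-u$. Take $\#P_1=u$, $\#P_j\ge u$ and $F_l\subseteq P_{l+1}$ in Lemma 3.1. Perturb the points into general position, preserving $\det W_{\mathcal F}<D_g(S,r)$, and then translate. The matrix $W_{\mathcal F}$ does not change. The cost of any configuration is a nonnegative polynomial in $L$, so it is constant or tends to infinity. Hence the inequality holds for large $L$. General position fails for only finitely many $L$.

(ii) Otherwise $d\ge2$ and $r-m\le(g-1)gd$. Take all $\#P_j\ge\lfloor n/g\rfloor\ge(g-1)d$, and choose the $F_l$ with $\#(F_l\cap P_j)\le d$. By Lemma 3.1(a), each $P_j$ is in general position. Translate with a large integer $L$. Then (5) holds and Lemma 3.1(b) still applies. Both strict inequalities survive a small perturbation into general position. $\square$

**4. The asymptotic breakdown value.** Let $P$ be a probability on $\mathbb R^d$ that gives mass zero to every hyperplane. No moments are assumed. Following Cuesta-Albertos, Gordaliza and Matrán (1997), we describe trimming by submeasures.

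Let $|Q|$ be the mass of $Q\le P$, and let $W(Q)=\int(x-m_Q)(x-m_Q)^T\,dQ$, where $m_Q$ is its mean. A *configuration of mass $s$ in $Q$* is a tuple $(Q_1,\dots,Q_k)$ with $\sum Q_l\le Q$ and $\sum|Q_l|=s$. Its cost is $\det\sum W(Q_l)$, or $\infty$ if a second moment is infinite. The infimum of these costs is $D_k(Q,s)$. For finite sets, $S_n\to Q$ means that $n^{-1}\sum_{x\in S_n}\delta_x$ converges weakly to $Q$.

LEMMA 4.1. *Let $Q\le P$ and $0<s<|Q|$.*

(a) *The infimum $D_k(Q,s)$ is attained, and $0<D_{k+1}(Q,s)<D_k(Q,s)<\infty$.*

*Assume in addition that $S_n\to Q$ and $s_n/n\to s$.*

(b) *For each configuration $(Q_l)$ of mass $s$ in $Q$, there are disjoint sets $R_{n,l}\subseteq S_n$ of total size $s_n$ with $R_{n,l}\to Q_l$.*

(c) *We have $n^{-d}D_k(S_n,s_n)\to D_k(Q,s)$.*

PROOF. Let $\chi_i\uparrow1$ be nonnegative continuous functions with compact support. The cost of $(Q_l)$ is the increasing limit of $\det\sum_lW(\chi_iQ_l)$. This includes infinite cost, since the matrices are then eventually positive definite and their traces are unbounded. Each of these determinants is weakly continuous. By tightness, a minimizing sequence has a subsequence converging to a configuration of mass $s$, and the limit attains the infimum. The same argument, applied to optimal configurations in $S_n$, gives $\liminf n^{-d}D_k(S_n,s_n)\ge D_k(Q,s)$.

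The minimum is positive because hyperplanes are null sets. It is finite because some cube has mass greater than $s$. Cutting a cluster by a hyperplane into two parts of positive mass strictly lowers the cost, by (3). This proves (a).

For (b), divide $\mathbb R^d$ into finitely many cells bounded by hyperplanes. From each cell $C$ with $Q(C)>0$, give $\lfloor\#(S_n\cap C)\,Q_l(C)/Q(C)\rfloor$ points to $R_{n,l}$. Add or remove $o(n)$ points to reach the total $s_n$, and refine the cells sufficiently slowly as $n\to\infty$. If the $Q_l$ are carried by a cube $K$ with $Q(K)>s$, all points can be chosen in $K$. The normalized costs then converge.

To finish (c), restrict an optimal configuration to a large cube. Make up the lost mass with a part of $Q-\sum Q_l$ lying in a fixed cube. This changes the cost arbitrarily little, so the preceding construction gives the upper bound. $\square$

Fix $0<\alpha<1$ and put $\rho=1-\alpha$. For $0<\varepsilon<\min\{\alpha,\rho\}$, define

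$$G(\varepsilon)=\sup_{Q\le P,\;|Q|=1-\varepsilon}\frac{D_g(Q,\rho)}{D_{g-1}(Q,\rho-\varepsilon)},\qquad b(P)=\inf\{\varepsilon\mid G(\varepsilon)>1\}.\tag{6}$$

If the last set is empty, put $b(P)=\min\{\alpha,\rho\}$.

The quotient in (6) can always be increased by increasing $\varepsilon$. Indeed, let $\varepsilon<\varepsilon'<\min\{\alpha,\rho\}$, let $(Q_l)$ attain the denominator, and put $\theta=(\rho-\varepsilon')/(\rho-\varepsilon)$. The measure $Q'=Q-(1-\theta)\sum Q_l$ has mass $1-\varepsilon'$ and contains the configuration $(\theta Q_l)$. Therefore

$$\frac{D_g(Q',\rho)}{D_{g-1}(Q',\rho-\varepsilon')}\ge\theta^{-d}\,\frac{D_g(Q,\rho)}{D_{g-1}(Q,\rho-\varepsilon)}.\tag{7}$$

In particular, $G$ is increasing, and $G(\varepsilon)\le1$ implies $b(P)\ge\varepsilon$.

THEOREM 4.1 (Asymptotic breakdown point for the means). *If $X_n\to P$ and $r/n\to\rho$, then $\beta_{\rm mean}(X_n)\to b(P)$, and $b(P)>0$. In particular, this convergence holds almost surely for independent samples from $P$.*

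PROOF. We have $n\beta_{\rm mean}\le\min\{t+1,r-g+1\}$. If $G(\varepsilon)>1$, choose $Q$ with quotient greater than $1$. Lemma 4.1(b) gives $S_n\subseteq X_n$ of size $n-\lceil\varepsilon n\rceil$ with $S_n\to Q$. By Lemma 4.1(c), (4) holds eventually. Thus $\limsup\beta_{\rm mean}(X_n)\le b(P)$.

Suppose that $\varepsilon=\liminf\beta_{\rm mean}(X_n)<\min\{\alpha,\rho\}$. Since $h\le gd$, the minimum in Theorem 2.1 equals $m^*(X_n)$ along a subsequence realizing $\varepsilon$. Along a further subsequence, the corresponding sets $S_n$ converge to some $Q\le P$ of mass $1-\varepsilon$. Lemma 4.1(c) yields

$$D_{g-1}(Q,\rho-\varepsilon)\le D_g(Q,\rho).$$

By Lemma 4.1(a), $\varepsilon>0$. By (7), $G(\varepsilon')>1$ for all $\varepsilon'>\varepsilon$. Hence in all cases the lower limit is positive and at least $b(P)$.

Finally, independent samples are almost surely in general position and converge to $P$. $\square$

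REMARK. Both theorems on the means have versions for trimmed $k$-means, where the cost is the trace. Step ($\alpha$) is then immediate, so the formula for $d=1$ in Theorem 2.1 holds in all dimensions. In Section 4, the exponents $d$ become $1$ and the proofs are otherwise unchanged.

**5. Normal mixtures.**

5.1. *Preliminaries.* From now on, $\alpha<1/2$ and $P=\sum_{j=1}^g\pi_jN_d(\mu_j,V)$ with all $\pi_j>0$. As $G$ is affine invariant, we take $V=I_d$. Thus $\pi_*=\min\pi_j$ and $\Delta=\min_{j\ne j'}\|\mu_j-\mu_{j'}\|$.

We regard $P$ as the law of a pair $(j,z)$, where the label $j$ and the standard normal vector $z$ are independent and $x=\mu_j+z$. Every submeasure or configuration on $\mathbb R^d$ lifts to such pairs by multiplication with its densities. Working with pairs therefore changes neither $D_k$ nor $G$.

Let $q$ be the quantile function of the $\chi^2_d$-distribution. The *rank* $q^{-1}(\|z\|^2)$ is uniform on $(0,1)$. We write $P_E$ for the restriction of $P$ to ranks in $E$. For $R\le P$, put

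$$T(R)=\int\|z\|^2\,dR,\qquad J_k(R)=D_k(R,|R|).$$

The Cauchy–Schwarz inequality gives

$$\big|T(R)-d|R|\big|\le\sqrt{2d|R|}.\tag{8}$$

For $0<\varepsilon\le\alpha$, we put $s=\rho-\varepsilon$ and

$$T_0=\int_0^{s}q,\qquad T_1=\int_\rho^{\rho+\varepsilon}q,\qquad\Theta(\varepsilon)=\Big(1+\frac{T_1}{T_0}\Big)^d.$$

The function $\Theta$ is continuous and increasing. Since $q$ increases, $\Theta(\varepsilon)\ge(\rho/s)^d$.

LEMMA 5.1. *Let $R\le P$ have mass $s>0$, and put $H=(T(R)/d)^d$.*

(a) *We have $(s/g)^2H\le J_g(R)\le H$.*

(b) *If $\delta=s-1+\pi_*>0$, then $J_{g-1}(R)\ge\delta(1+\Delta^2)H/(128g^4)$.*

(c) *If $R=P_{(0,s]}$, then $J_{g-1}(R)\le s^{-2}(1+\Delta^2)H$.*

PROOF. We use Lemma A.1 of the Appendix and its notation. For any partition of $R$ into $k\le g$ clusters, that lemma and $e^{x-1}\ge x$ give

$$\det(sC)\ge s^de^{-\kappa}e^{T(R)/s-d}\ge(s/g)^2H.\tag{9}$$

The pooled SSP matrix $W$ dominates $sC$, which proves the lower bound in (a). The partition by labels has $W\le\int zz^T\,dR$. The inequality of arithmetic and geometric means gives the upper bound.

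In (b), each label has mass at least $\delta$ under $R$, and so has mass at least $\delta/g$ in some cluster. There are only $g-1$ clusters. Hence two labels $j\ne j'$ have parts of masses $w,w'\ge\delta/g$ in the same cluster. Let $e,e'$ be the means of $z$ on these parts. By (3), $W/s\ge C+cyy^T$, where

$$c=\frac{ww'}{(w+w')s}\ge\frac{\delta}{2g},\qquad y=\mu_j-\mu_{j'}+e-e'.$$

Now $c\|e-e'\|^2\le(w\|e\|^2+w'\|e'\|^2)/s\le\kappa$, so $c\|y\|^2\ge c\Delta^2/2-\kappa$. Since $C\le(2\kappa+2)I_d$,

$$\frac{\det W}{\det(sC)}\ge\frac{\kappa+2+c\Delta^2/2}{2\kappa+2}\ge\frac{\delta(1+\Delta^2)}{8g(\kappa+1)}.$$

The claim follows from (9), $\kappa+1\le2g/s$ and $s>1/2$.

In (c), each label has mean $\mu_j$ and covariance matrix $\lambda I_d$, where $\lambda=T(R)/(sd)$. Lemma A.1 with $k=1$ gives $\lambda\ge s^2/e$. Merging the two closest labels costs at most $H(1+\Delta^2/(4\lambda))\le s^{-2}(1+\Delta^2)H$. $\square$

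5.2. *The critical separation.* The first result holds in every dimension, with constants that do not depend on it.

THEOREM 5.1 (Critical separation). *If $0<\varepsilon<\alpha$ and $\delta=\pi_*-\alpha-\varepsilon>0$, then*

$$\frac1{16g^2}\,\frac{\Theta(\varepsilon)}{1+\Delta^2}\le G(\varepsilon)\le\frac{128g^4}{\delta}\,\frac{\Theta(\varepsilon)}{1+\Delta^2}.$$

*In particular, let $2\alpha<\pi_*$. For $b(P)$ to have its largest possible value $\alpha$, it is necessary that $1+\Delta^2\ge\Theta(\alpha)/(16g^2)$ and sufficient that $1+\Delta^2\ge128g^4\Theta(\alpha)/(\pi_*-2\alpha)$.*

PROOF. Note that $\rho>s>1/2$. Take $Q=P-P_{(s,\rho]}$. Every $B\le Q$ of mass $\rho$ has $T(B)\ge T_0+T_1$. By Lemma 5.1(a) and (c),

$$D_g(Q,\rho)\ge\frac{\rho^2}{g^2}\Big(\frac{T_0+T_1}d\Big)^d,\qquad D_{g-1}(Q,s)\le\frac{1+\Delta^2}{s^2}\Big(\frac{T_0}d\Big)^d.$$

This is the lower bound.

Now let $Q$ be arbitrary, and choose $R\le Q$ of mass $s$ with $J_{g-1}(R)=D_{g-1}(Q,s)$. The measure $Q-R$ has mass $\alpha$, of which at most $\alpha-\varepsilon$ has rank above $\rho+\varepsilon$. It therefore contains a measure $R'\le P_{(0,\rho+\varepsilon]}$ of mass $\varepsilon$. We have $T(R)\ge T_0$ and $T(R')\le T_1$. By Lemma 5.1(a) and (b),

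$$\frac{D_g(Q,\rho)}{D_{g-1}(Q,s)}\le\frac{J_g(R+R')}{J_{g-1}(R)}\le\frac{128g^4}{\delta(1+\Delta^2)}\Big(1+\frac{T(R')}{T(R)}\Big)^d.\tag{10}$$

The last power is at most $\Theta(\varepsilon)$. The final assertions follow as $\varepsilon\uparrow\alpha$. $\square$

COROLLARY 5.1. *For all $\alpha<1/2$ and all $P$ as above, $b(P)$ is given by* (2). *The constant in the error term depends on $g$ only.*

PROOF. Let $b_0$ be the minimum in (2). Put $\tau=\sqrt{2/d}$ and $\eta=K/\sqrt d$, where $K=K(g)$ is large. We may assume $\eta<1/2$.

If $\varepsilon=b_0-\eta>0$, then $\delta\ge\eta$ and $(1+\Delta^2)^{1/d}\ge\rho/(s-\eta)$. By (8), $\Theta(\varepsilon)^{1/d}\le(\rho+\tau)/(s-\tau)$. Theorem 5.1 gives

$$G(\varepsilon)^{1/d}\le(128g^4\sqrt d)^{1/d}(1+2\tau)(1-\eta+\tau)\le1.$$

Hence $b(P)\ge b_0-\eta$.

For the upper bound, we may assume $\varepsilon=b_0+\eta<\alpha$. If $\alpha+\varepsilon<\pi_*$, then $b_0$ is the third term in (2). Theorem 5.1 then gives $G(\varepsilon)^{1/d}\ge(16g^2)^{-1/d}(1+\eta)>1$.

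Otherwise $s\le1-\pi_*$. Omit the lightest component and scale the others down to total mass $s$. This is a configuration of cost $s^d$ with $g-1$ clusters. Let $Q$ contain it. By Lemma 5.1(a) and (8), $D_g(Q,\rho)\ge(2g)^{-2}(\rho-\tau)^d$. Thus $G(\varepsilon)^{1/d}\ge(2g)^{-2/d}(\rho-\tau)/(\rho-\eta)>1$. $\square$

5.3. *The sharp constant in high dimensions.* The gap between the bounds in Theorem 5.1 can be closed asymptotically. The right measure of separation is

$$\Gamma(P)=J_{g-1}(P)/J_g(P),$$

the ratio of the classical, *untrimmed* determinant criteria with $g-1$ and $g$ clusters. By Lemma 5.1, it is comparable to $1+\Delta^2$, with constants depending only on $g$ and $\pi_*$.

THEOREM 5.2 (Sharp threshold). *Fix $g$, the mixing parameters, $\alpha$ and $\delta_0>0$. As $d\to\infty$,*

$$G(\varepsilon)=(1+o(1))\,\Theta(\varepsilon)/\Gamma(P),$$

*uniformly in the means and in all $0<\varepsilon<\alpha$ with $\alpha+\varepsilon\le\pi_*-\delta_0$.*

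PROOF. It suffices to consider sequences with $d\to\infty$, arbitrary means and $\varepsilon\to\varepsilon_\infty$. By (8), $T$ is of exact order $d$ on measures of mass at least $1/2$. For such measures, $T(A)^d=O(T(B)^d)$ therefore implies $T(A)\le T(B)+O(1)$. We use the notion of a nearly radial sequence from the Appendix.

($\alpha$) *The lower bound.* Let $Q=P-P_{(s,\rho]}$ and $E=(0,s]\cup(\rho,\rho+\varepsilon]$. Choose $B\le Q$ of mass $\rho$ with $J_g(B)=D_g(Q,\rho)\le J_g(P_E)$. Lemma 5.1(a) shows that

$$T_0+T_1\le T(B)\le T_0+T_1+O(1).$$

By Lemma A.2, $B$ is nearly radial. Lemma A.3, applied to $B$ and to $P_{(0,s]}$, gives

$$G(\varepsilon)\ge\frac{J_g(B)}{J_{g-1}(P_{(0,s]})}\ge(1-o(1))\frac{\Theta(\varepsilon)}{\Gamma(P)}.$$

For the upper bound, choose $Q$ with quotient at least $(1-o(1))G(\varepsilon)$. Take $R$ and $R'$ as in (10).

($\beta$) *If $\varepsilon_\infty>0$, then $R$ and $R+R'$ are nearly radial.* Comparing (10) with the lower bound in Theorem 5.1, we find $T(R')/T(R)\ge T_1/T_0-O(1/d)$. Here $T(R)\ge T_0$ and $T(R')\le T_1$, and both $T_0$ and $T_1$ are of exact order $d$. Hence $T(R)=T_0+O(1)$ and $T(R')=T_1+O(1)$. By Lemma A.2, the distances from $R$ to $P_{(0,s]}$ and from $R'$ to $P_{(\rho,\rho+\varepsilon]}$ tend to zero.

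($\gamma$) *The same holds if $\varepsilon_\infty=0$.* Choose $R_0\le Q$ of mass $s$ with ranks at most $\rho$. It is nearly radial, and (8) gives

$$T(R_0)\le\int_\varepsilon^\rho q\le T_0+2\sqrt{2d\varepsilon}.$$

By the optimality of $R$, Lemma A.3 and Lemma 5.1(c) for $P$, we have eventually

$$J_{g-1}(R)\le J_{g-1}(R_0)\le2(1+\Delta^2)(T(R_0)/d)^d.$$

Lemma 5.1(b) now yields $T(R)\le T(R_0)+O(1)\le T_0+o(\sqrt d)$. Thus $R$ is nearly radial by Lemma A.2. So is $R+R'$, since $|R'|\to0$.

In both cases, Lemma A.3 gives

$$\frac{J_g(R+R')}{J_{g-1}(R)}=\frac{1+o(1)}{\Gamma(P)}\Big(1+\frac{T(R')}{T(R)}\Big)^d\le(1+o(1))\frac{\Theta(\varepsilon)}{\Gamma(P)}.$$

The first inequality in (10) completes the proof. $\square$

COROLLARY 5.2. *Fix $g$, the mixing parameters and $\alpha$.*

(a) *Let $2\alpha<\pi_*$ and $\gamma>0$. For large $d$, we have $b(P)=\alpha$ if $\Gamma(P)\ge(1+\gamma)\Theta(\alpha)$, and $b(P)<\alpha$ if $\Gamma(P)\le(1-\gamma)\Theta(\alpha)$.*

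(b) *If $\alpha<\pi_*$ and $\Delta$ stays bounded as $d\to\infty$, then*

$$b(P)=\frac{(1-\alpha)\log\Gamma(P)+o(1)}{d}.$$

PROOF. Part (a) follows as $\varepsilon\uparrow\alpha$. In (b), $\Gamma(P)\ge1$ is bounded. For $\varepsilon=x/d$ with $x$ bounded, we have $T_1=x+o(1)$ and $T_0\sim\rho d$. Hence $\log G(x/d)=x/\rho-\log\Gamma(P)+o(1)$. $\square$

For fixed $d$, we have no closed form for $b(P)$. Theorems 5.1 and 5.2 also leave out the range $\alpha+\varepsilon\ge\pi_*$, where a whole component can be discarded. That range is covered by the exact formula (6) and by Corollary 5.1.

## APPENDIX: TECHNICAL PRELIMINARIES

The notation is that of Section 5.1.

LEMMA A.1. *Let $R\le P$ have mass $s>0$ and be divided into $k$ clusters. Let $R_{lj}$ be the part of cluster $l$ with label $j$, empty parts being omitted. Let $w_{lj}$ be its mass and $e_{lj}$ the mean of $z$ on it. Put $\kappa=2\log(k/s)$, and let $C=s^{-1}\sum W(R_{lj})$ have eigenvalues $\lambda_i$. Then*

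$$\frac{T(R)}s-d-\log\det C=\sum_{l,j}\frac{w_{lj}}s\|e_{lj}\|^2+\sum_i(\lambda_i-1-\log\lambda_i)\le\kappa .$$

*In particular, $\sum w_{lj}\|e_{lj}\|^2\le s\kappa$ and $e^{-1-\kappa}\le\lambda_i\le2\kappa+2$.*

PROOF. The equality is the decomposition of second moments. Let $f$ be the density of $z$ under $R_{lj}/w_{lj}$, and let $C_{lj}$ be its covariance matrix. Then $f$ is at most $\pi_j/w_{lj}$ times the standard normal density. The normal law maximizes entropy for a given covariance matrix, so

$$\frac d2\log2\pi+\frac12\int\|z\|^2f-\log\frac{\pi_j}{w_{lj}}\le-\int f\log f\le\frac d2\log2\pi e+\frac12\log\det C_{lj}.$$

Average with the weights $w_{lj}/s$, and use the concavity of $\log$ and $\log\det$ together with $\sum_{l,j}\pi_j\le k$. This gives the inequality. The last claims follow from $\lambda-1-\log\lambda\ge\max\{0,\,-1-\log\lambda,\,\lambda/2-1\}$. $\square$

LEMMA A.2. *Let $F\subseteq(0,1)$, let $E=F\cap(0,\tau]$ or $E=F\cap(\tau,1)$, and let $R\le P_F$ have the same mass as $P_E$. For $d\ge3$ and an absolute constant $c>0$,*

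$$|T(R)-T(P_E)|\ge c\sqrt d\,\|R-P_E\|_{\rm TV}^2.$$

PROOF. The $\chi_d^2$-density is $O(d^{-1/2})$, so $q'\ge c'\sqrt d$. In passing from $P_E$ to $R$, a mass $\eta=\frac12\|R-P_E\|_{\rm TV}$ is removed on one side of $\tau$ and added on the other. At least half of the removed mass has rank at distance $\ge\eta/2$ from $\tau$. Hence $T$ changes by at least $c'\sqrt d\,\eta^2/4$. $\square$

Now let $d\to\infty$, with fixed mixing parameters and arbitrary means. A sequence $R\le P$ with $|R|\ge1/2$ is *nearly radial* if $\|R-P_E\|_{\rm TV}\to0$ for some sequence of sets $E$.

LEMMA A.3. *If $R$ is nearly radial and $k\le g$, then $J_k(R)=(1+o(1))\,(T(R)/d)^d\,J_k(P)$.*

PROOF. Put $\nu=R/|R|$ and $\lambda=T(\nu)/d$, so that $\lambda\to1$ by (8). The density of $\nu$ with respect to $P$ is $f_0+f_1$. Here $f_0$ is a uniformly bounded probability density depending only on $\|z\|$, and $f_1\to0$ in $L^2(P)$. Below, $U$ is any subspace of dimension $p$ with $1\le p\le g+g^2$. The subscripts $U$ and $\perp$ denote components and diagonal blocks. All estimates are uniform in $U$.

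($\alpha$) *The matrix $M=\int zz^T\,d\nu$ is nearly spherical.* The matrix $A=M-\lambda I_d$ has trace zero, so $\int z^TAz\,f_0\,dP=0$. In the Frobenius norm,

$$\|A\|^2=\int z^TAz\,f_1\,dP\le\sqrt2\,\|A\|\,\|f_1\|_2.$$

Thus $\|A\|\to0$ and $\operatorname{tr}A_\perp=-\operatorname{tr}A_U\to0$. Expanding the logarithm gives $\det M_\perp=(1+o(1))\lambda^d$.

($\beta$) *The density $\bar f$ of $(j,z_U)$ under $\nu$, relative to $P$, tends to $1$ in $L^2(P)$.* The contribution of $f_1$ tends to zero because conditional expectation is a contraction. For $f_0$, we use a form of the maximal correlation bound for partial sums; compare Dembo, Kagan and Shepp (2001). Take $\lfloor d/p\rfloor$ mutually orthogonal subspaces of dimension $p$. The conditional expectations of $f_0-1$ given the corresponding components of $z$ are independent, centered and of equal norm. By Bessel's inequality, each has squared norm $O(1/d)$.

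Let $R'$ be a second nearly radial sequence, with $\nu',\lambda',M',\bar f'$ defined in the same way. We show that

$$J_k(\nu')/\lambda'^d\le(1+o(1))\,J_k(\nu)/\lambda^d.\tag{11}$$

The lemma follows by symmetry, since $P$ is itself nearly radial.

Take any partition $(\nu_l)$ of $\nu$, with means $c_l$ and pooled SSP matrix $W$. Define its $w_{lj}$ and $e_{lj}$ as in Lemma A.1. Let $U$ contain all $\mu_j$ and $e_{lj}$, and hence all $c_l$. Lemma A.1, applied to $R$, bounds the eigenvalues of $W$ below by a positive constant.

($\gamma$) *We have $\det W=(1+o(1))\lambda^d\det W_U$.* Expanding $x-c_l=z+(\mu_j-c_l)$ shows that $W-M$ has range in $U$. Hence $W_\perp=M_\perp$, and the off-diagonal block of $W$ is $o(1)$ by ($\alpha$). The claim follows from the Schur complement formula.

($\delta$) *The partition can be transferred to $\nu'$.* Let $\bar f_l$ be the density of $(j,z_U)$ under $\nu_l$. Put $t_{lj}=w_{lj}/\sum_iw_{ij}$. This is $O(w_{lj})$, since the denominator tends to $\pi_j$. The functions

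$$\bar f'_l=\bar f_l\min\{1,\bar f'/\bar f\}+t_{lj}(\bar f'-\bar f)_+$$

sum to $\bar f'$, the first term being read as $0$ where $\bar f=0$. Therefore the measures $\nu'_l=(\bar f'_l/\bar f')\nu'$ partition $\nu'$. Their pooled SSP matrix is dominated by

$$W'=\sum_l\int(x-c_l)(x-c_l)^T\,d\nu'_l,$$

and $W'_\perp=M'_\perp$. Let $\theta\in U$ be a unit vector and put $y_{lj}=\theta^T(\mu_j-c_l)$. The Cauchy–Schwarz inequality gives

$$\theta^TW'\theta\le\theta^TW\theta+O\big(\|\bar f'-\bar f\|_2\big)\sum_{l,j}w_{lj}(1+y_{lj}^2).$$

The sum is at most $1+2\theta^TW\theta+2\theta^TM\theta=O(\theta^TW\theta)$. By ($\beta$), $W'_U\le(1+o(1))W_U$. Fischer's determinant inequality and ($\alpha$) now give

$$J_k(\nu')\le\det W'_U\,\det M'_\perp\le(1+o(1))\lambda'^d\det W_U.$$

All estimates are uniform in the partition. Together with ($\gamma$), this proves (11). $\square$
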